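\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\renewcommand{\baselinestretch}{1.15}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\aff}{aff}

\title[Polytopes with more than two nonsimple vertices]{Reconstructing polytopes with more than two nonsimple vertices from their graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph of a polytope, reconstruction, nonsimple vertex, excess}
\subjclass[2020]{Primary 52B05; Secondary 52B12}

\begin{document}

\begin{abstract}
Doolittle, Nevo, Pineda-Villavicencio, Ugon and Yost proved that the graph of a $d$-polytope determines its face lattice if at most two vertices are \emph{nonsimple}, that is, of degree greater than $d$. We show that the conclusion still holds (1) if, besides two arbitrary nonsimple vertices, there are others whose degrees add up to at most $(d-5)^2/5$; and (2) if the number of facets plus the number of nonsimple vertices is at most $2d+1$. The first result allows the number of nonsimple vertices to grow linearly with $d$, with no bound on the size of the polytope. The second allows up to $d-2$ nonsimple vertices, and its bound is best possible for every $d\ge4$. Both are special cases of a conjecture of Pineda-Villavicencio, Ugon and Yost, which remains open.
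\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A $d$-polytope $P$ is \emph{reconstructible from its graph} if every isomorphism from its graph to the graph of a $d$-polytope extends to an isomorphism of face lattices. The \emph{excess} of a vertex $u$ is $\deg u-d$; the vertex is \emph{simple} if its excess is zero and \emph{nonsimple} otherwise. Polytopes of dimension at most three are reconstructible from their graphs, so we assume throughout that $d\ge4$.

Simple polytopes are reconstructible by the theorem of Blind and Mani~\cite{BliMan87}, for which Kalai~\cite{Kal88} found a short proof. Let $\beta_{1,d}$ be the largest $j$ such that all $d$-polytopes with at most $j$ nonsimple vertices are reconstructible from their graphs. The main theorem of Doolittle, Nevo, Pineda-Villavicencio, Ugon and Yost~\cite{DNPUY} gives
\[2\le\beta_{1,d}\le d-2,\]
and shows that $d-2$ nonsimple vertices can be allowed if the whole $2$-skeleton is known.

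Pineda-Villavicencio, Ugon and Yost~\cite{PUY} conjectured that $\beta_{1,d}=d-2$. They established reconstructibility for $d$-polytopes with $d+s$ vertices, $s\ge5$, of which at most $d-s+3$ are nonsimple (with variants for $s\le4$), and for $d$-polytopes of total excess at most $d-1$. Once there are three or more nonsimple vertices, the polytopes of the first class have at most $2d$ vertices, while in the second class the nonsimple vertices have degree $d+1$ and form a single face. For other reconstruction results see Joswig~\cite{Jos00}, the survey~\cite{Bay18} and the recent paper~\cite{BCGMP}.

We prove the conjecture for two further classes.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $d\ge4$, and let $P$ be a $d$-polytope with exactly $\nu$ nonsimple vertices. Then $P$ is reconstructible from its graph in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $2\le\nu\le d-2$, and some $\nu-2$ of the nonsimple vertices have total excess less than
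\[(d-\nu-1)(d-7\nu+11).\]
\item $P$ has at most $2d+1-\nu$ facets.
\end{enumerate}
For every $d\ge4$, part {\rm(2)} becomes false if $2d+1$ is replaced by $2d+2$.
\end{theorem}

For $\nu=2$ the hypothesis of (1) reads $0<(d-3)^2$, so (1) contains the theorem of~\cite{DNPUY} on two nonsimple vertices. The following consequences are easier to remember.

\begin{corollary}\label{cor:main}
A $d$-polytope is reconstructible from its graph if
\begin{enumerate}[\rm(a)]
\item after discarding at most two of its nonsimple vertices, the degrees of the remaining ones add up to at most $(d-5)^2/5$; or if
\item $d\ge5$ and it has exactly three nonsimple vertices, one of which has degree less than $(d-5)(d-8)$.
\end{enumerate}
\end{corollary}

Part (1) restricts neither the size of the polytope nor the position of the nonsimple vertices. For example, take an edge $uv$ of any simple polytope and cut off $v$ by a hyperplane that contains $u$ and no other vertex. Then $u$ acquires degree $2d-2$ and all other vertices are simple. The theorem allows this to be done at a number of places that is linear in $d$, however far apart they are.

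The proofs rest on Kalai's counting of sinks~\cite{Kal88}, read as an inequality in the manner of Joswig, Kaibel and K\"orner~\cite{JKK02}. Given two polytopes $P$ and $Q$ with the same graph, we sweep $P$ by a halfspace and compare the numbers of facets of $P$ and of $Q$ met so far. The comparison can fail only at a nonsimple vertex. In~\cite{DNPUY} such vertices are placed at the two ends of the sweep. Our new step is to steer the sweep so that all the facets of $Q$ through a nonsimple vertex are met \emph{before} the vertex is reached. As in Balinski's proof of $d$-connectivity~\cite{Bal61}, we use the freedom of passing a hyperplane through a few prescribed vertices.

Section~\ref{sec:tame} shows that only some of the $2$-faces have to be recovered, and Section~\ref{sec:caps} sets up the sweep. Parts (1) and (2) of the theorem are proved in Sections~\ref{sec:degree} and~\ref{sec:facets}, respectively.

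Our results fall short of the conjecture and do not change the numerical bounds on $\beta_{1,d}$. Also, part (1) goes beyond $\nu=2$ only for $d\ge12$. In particular, we leave the following question open.

\begin{problem}
Is $\beta_{1,d}\ge3$ for $d\ge5$? That is, can the degree condition in Corollary~\ref{cor:main}(b) be dropped?
\end{problem}

\section{Reconstruction from tame 2-faces}
\label{sec:tame}

Unless stated otherwise, $P$ and $Q$ are $d$-polytopes whose graphs have been identified by an isomorphism. They have a common vertex set $V$ and a common set $N$ of nonsimple vertices, and we assume that
\[\nu=|N|\le d-2.\]
Faces are identified with their vertex sets, and our aim is always to show that $P$ and $Q$ have the same facets. Affine notions refer to the positions of the vertices in $P\subset\mathbb R^d$. We write $P/u$ for the vertex figure of $P$ at $u$, and label its vertices by the neighbours of $u$.

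We use the following standard facts; see~\cite{Gru03,Zie95}.

\begin{remark}\label{rem:facts}
\begin{enumerate}[(i)]
\item Any $i$ edges at a simple vertex \emph{span} an $i$-face. It contains no other edge at that vertex and lies in every face containing these edges. In particular, each facet through a simple vertex omits exactly one of its neighbours, and each neighbour is omitted by exactly one such facet. A nonsimple vertex lies in more than $d$ facets.
\item The graph of an $e$-polytope is $e$-connected (Balinski's theorem). It also stays connected when the vertices of a facet are deleted.
\item The graph of a face is an induced subgraph. A face containing two nonadjacent vertices of a $2$-face $C$ contains $C$.
\end{enumerate}
\end{remark}

The first lemma is a variant of~\cite[Lem.~4.4]{DNPUY}.

\begin{lemma}\label{lem:facet}
\begin{enumerate}[\rm(a)]
\item Let $F$ be a facet of $P$. Then $F\setminus N$ is nonempty and induces a connected graph. If a set $X\subseteq V$ meets $F\setminus N$ and contains all the neighbours in $F$ of each simple vertex of $F\cap X$, then $F\subseteq X$.
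\item If a facet $F'$ of $Q$ lies in a hyperplane $H$ of the space of $P$, then $F'=V\cap H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The graph of $F$ is $(d-1)$-connected and $|N|\le d-2$. Hence $F\setminus N$ is nonempty and connected, and every vertex of $F\cap N$ has a neighbour in $F\setminus N$. The assertion on $X$ follows.

(b) Take a simple vertex of $F'$. Its $d-1$ edges in $F'$ span a facet $F$ of $P$, and their affine hull is $H$. Thus $F'\subseteq V\cap H=F$. Each simple vertex of $F'$ has $d-1$ neighbours in $F'$ and $d-1$ neighbours in $F$, necessarily the same ones. By (a), $F\subseteq F'$.
\end{proof}

Call a $2$-face \emph{tame} if one of its edges contains all the vertices of $N$ that lie in the face. Any such edge is a \emph{base} of the face. The next result shows that, when there are at most $d-2$ nonsimple vertices, the other $2$-faces are not needed in the reconstruction from the $2$-skeleton given in~\cite{DNPUY}.

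\begin{proposition}\label{prop:tame}
If every tame $2$-face of $P$ is a $2$-face of $Q$, then $P$ and $Q$ have the same facets.
\end{proposition}

\begin{proof}
We first prove the following statement.
\begin{itemize}
\item[$(*)$] If $x',x,y,y'$ are consecutive vertices of a $2$-face $A$ of $P$ (possibly with $x'=y'$) and $x,y$ are simple, then $x',x,y,y'$ lie in a $2$-face of $Q$.
\end{itemize}
We may assume that $A$ is not tame, so at most $d-4$ nonsimple vertices lie outside $A$. There are $d-2$ three-dimensional faces of $P$ containing $A$, and any two of them meet exactly in $A$. So one of them, say $T$, has no vertex of $N$ outside $A$. Every other $2$-face of $T$ meets $A$ in at most an edge. It is therefore tame, and hence a $2$-face of $Q$.

For $z\in T\setminus N$, let $T_z$ be the $3$-face of $Q$ spanned by the three edges of $T$ at $z$. Suppose that $zz'$ is an edge of $T$, not in $A$, with simple endpoints. The two $2$-faces of $T$ through $zz'$ are faces of $Q$ lying in both $T_z$ and $T_{z'}$, so $T_z=T_{z'}$. Now $T\setminus A$ is connected, consists of simple vertices, and contains a neighbour of $x$ and a neighbour of $y$. Thus $T_x=T_y$. This $3$-face of $Q$ has exactly two $2$-faces through $xy$. One is the $2$-face of $T$ through $xy$ other than $A$. The second must contain the remaining edge $xx'$ at $x$ and the remaining edge $yy'$ at $y$. This proves $(*)$.

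The rest is the propagation argument of~\cite[Prop.~1]{Kai03} and~\cite[Thm.~3.1]{DNPUY}. Say that a facet $F$ of $P$ and a facet $F'$ of $Q$ \emph{agree} at a simple vertex $x$ if both contain $x$ and both omit the same neighbour $x'$ of $x$. Suppose that they do, and let $y\in F$ be a simple neighbour of $x$; then $y\in F'$ too. Let $x',x,y,y'$ be consecutive vertices of the $2$-face of $P$ spanned by $xx'$ and $xy$. This face is also spanned by $yx$ and $yy'$, and it is not contained in $F$, so $y'\notin F$. By $(*)$ the same reasoning gives $y'\notin F'$. Hence $F$ and $F'$ agree at $y$, and by connectivity they agree at every simple vertex of $F$. Lemma~\ref{lem:facet}(a), applied in $P$ and in $Q$, now gives $F=F'$. Finally, every facet of either polytope contains a simple vertex, where it agrees with some facet of the other.
\end{proof}

\section{Counting facets in halfspaces}
\label{sec:caps}

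For $S\subseteq V$, let $\rho_P(S)$ be the number of facets of $P$ that meet $S$, and put
\[\delta(S):=\rho_P(S)-\rho_Q(S).\]
We drop the braces when $S$ is a single vertex. Exchanging $P$ and $Q$ changes the sign of $\delta$. Also, $\delta(V\setminus\{v\})=\delta(V)=f_{d-1}(P)-f_{d-1}(Q)$ for every vertex $v$, where $f_{d-1}$ is the number of facets.

\subsection{Caps}
A \emph{cap} of a polytope is the set of vertices at which some affine function is positive. The function can always be chosen to vanish at no vertex. Faces and complements of faces are caps, including the empty set and the whole vertex set.

\begin{lemma}\label{lem:caps}
Let $P$ be any polytope.
\begin{enumerate}[\rm(a)]
\item Any two caps $S\subseteq S'$ are joined by a chain of caps in which one vertex is added at each step.
\item Let $S$ and $S\cup\{v\}$ be caps, where $v\notin S$. Then a facet through $v$ meets $S$ if and only if it contains a neighbour of $v$ lying in $S$. Moreover, the neighbours of $v$ in $S$ form a cap of $P/v$.
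\end{enumerate}
\end{lemma}

\begin{proof}
In each part, let $\ell$ and $\ell'$ define the two caps and vanish at no vertex. For (a), perturb $\ell$ so that the ratios $\ell(v)/\ell'(v)$ are distinct, and follow $(1-t)\ell+t\ell'$ from $t=0$ to $t=1$. Exactly the vertices of $S'\setminus S$ change sign, each once and at different times.

For (b), a convex combination of $\ell$ and $\ell'$ vanishes at $v$, is positive on $S$, and is negative at all other vertices. It defines the required cap of $P/v$. If a facet through $v$ meets $S$, then $v$ does not maximise this function on the facet, so $v$ has a neighbour in the facet with a positive value.
\end{proof}

Next comes our form of Kalai's count. We will also need it for vertex figures, whose graphs are not known to coincide. Given two polytopes of the same dimension on the same vertex set, call a vertex \emph{regular} if it is simple in both and has the same neighbours in both.

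\begin{lemma}\label{lem:count}
Let $P$ and $Q$ be any two $e$-polytopes on the same vertex set, and let $S\subseteq S'$ be caps of $P$. The number of facets of $Q$ that miss $S$, meet $S'$, and meet $S'$ only in regular vertices is at most $\rho_P(S')-\rho_P(S)$.
\end{lemma}

\begin{proof}
Take a chain of caps from $S$ to $S'$, and count each such facet at the step at which it is first met. At this step a regular vertex $v$ is added to a cap $T$. By Lemma~\ref{lem:caps}(b), the number of facets of $P$ that contain $v$ and miss $T$ is $e$, $1$ or $0$, according as $v$ has no neighbour, one neighbour, or at least two neighbours in $T$. By Remark~\ref{rem:facts}(i), the corresponding number for $Q$ is no larger. Now add up over the steps.
\end{proof}

We return to our standing assumptions, under which the regular vertices are the simple ones.

\begin{corollary}\label{cor:mono}
Let $S\subseteq S'$ be caps of $P$. If every facet of $Q$ through a nonsimple vertex of $S'\setminus S$ meets $S$, then $\delta(S)\le\delta(S')$.\qed
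\end{corollary}

The function $\delta$ detects whether a tame $2$-face is common to $P$ and $Q$.

\begin{lemma}\label{lem:cycle}
Let $C$ be a tame $2$-face of $P$ with base $B$. Then $\rho_P(C)=\rho_P(B)+|C|-3$. If $\delta(C)\le\delta(B)$, then $C$ is a $2$-face of $Q$. This is always the case when $C$ is a triangle.
\end{lemma}

\begin{proof}
List the vertices of $C$ in cyclic order as $x_1,\dots,x_n$, with $B=\{x_1,x_2\}$. For $i\ge3$ the vertex $x_i$ is simple. In either polytope, consider the facets that contain $x_i$ and none of $x_1,\dots,x_{i-1}$. For $i=n$ there are none, because $x_n$ has two earlier neighbours. For $3\le i<n$ the only candidate is the facet through $x_i$ that omits $x_{i-1}$. In $P$ this candidate meets $C$ exactly in the edge $x_ix_{i+1}$, so it qualifies. This proves the formula, and shows that $\delta(C)=\delta(B)$ if $n=3$.

If $\delta(C)\le\delta(B)$, then all the candidates qualify in $Q$ too; in particular none of them contains $x_1$. Hence, for $3\le i<n$, a facet of $Q$ containing $x_1$ and $x_i$ also contains $x_{i-1}$. It follows that every facet of $Q$ containing $x_1$, $x_n$ and $x_{n-1}$ contains $C$. These facets intersect in the $2$-face of $Q$ spanned by $x_nx_1$ and $x_nx_{n-1}$. The graph of that face is a cycle containing the cycle $C$, so the two coincide.
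\end{proof}

\subsection{Caps meeting prescribed facets}
Let $E$ be a nonempty proper face of $P$, and put
\[r(E):=d-\dim\aff(N\cup E).\]
Call a set $W\subseteq V$ \emph{free over $E$} if $\dim\aff(N\cup E\cup W)=\dim\aff(N\cup E)+|W|$. A free set consists of simple vertices.

\begin{lemma}\label{lem:free}
Let $W$ be free over $E$.
\begin{enumerate}[\rm(a)]
\item There is a cap $U$ of $P$ with $E\cup W\subseteq U$ and $U\cap N=E\cap N$. Any such cap satisfies $\delta(E)\le\delta(U)$.
\item Suppose that $|W|<r(E)$. Let $Y$ be either a facet of $Q$ that misses $E\cup W$, or a set consisting of a vertex and all its neighbours. Then some vertex of $Y$ extends $W$ to a larger free set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an affine function defining the cap $E$, restrict it to $\aff(N\cup E)$, and extend the restriction to an affine function with value $1$ on $W$. This defines $U$. The inequality follows from Corollary~\ref{cor:mono}, since $U\setminus E$ contains no nonsimple vertex.

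(b) The set $N\cup E\cup W$ lies in a hyperplane $H$, and it suffices to show that $Y\not\subseteq H$. A vertex and its neighbours affinely span $\mathbb R^d$. A facet of $Q$ lying in $H$ would contain $E$, by Lemma~\ref{lem:facet}(b).
\end{proof}

\section{Nonsimple vertices of small degree}
\label{sec:degree}

In this section we prove Theorem~\ref{thm:main}(1). To use Lemma~\ref{lem:free} we need a bound on the number of facets through a nonsimple vertex that can be read from the graph.

\subsection{A lower bound on the number of vertices}
For $j=0$ the next lemma is Barnette's theorem~\cite{Bar71}, and for $j=1$ it follows by duality from the lower bound theorem of~\cite{NPUY}. We adapt Barnette's argument, allowing the families of facets in his induction to become disconnected.

\begin{lemma}\label{lem:lbt}
Let $R$ be an $e$-polytope with $e+1+h$ facets and at most $j$ nonsimple vertices, where $j\le e-2$. Then $R$ has at least $e+1+(e-1-j)h$ vertices.
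\end{lemma}

\begin{proof}
We may assume that $R$ has exactly $j$ nonsimple vertices. Connectivity of a family of facets refers to the relation of sharing a ridge. A family \emph{covers} the vertices of its members. We use three observations.
\begin{itemize}
\item Two facets through a simple vertex share a ridge. So a simple vertex is covered by at most one component of a family.
\item If a family covers a simple vertex but not all of its neighbours, then the vertex lies in exactly one member of the family.
\item If $Y$ is a proper subset of the vertex set of an $s$-polytope and $|Y|\ge s$, then at least $s$ vertices of $Y$ have a neighbour outside $Y$. This follows from Balinski's theorem.
\end{itemize}
Let $\mathcal S$ be a nonempty connected family of facets that does not cover all the vertices. We claim that
\begin{enumerate}[(i)]
\item at least $e-j$ simple vertices lie in exactly one member of $\mathcal S$; and
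\item at least $(e-1-j)(|\mathcal S|-1)$ simple vertices lie in two or more members of $\mathcal S$.
\end{enumerate}
Statement (i) follows from the last two observations. We prove (ii) by induction on $|\mathcal S|$, the case $|\mathcal S|=1$ being trivial. By (i), some vertex $x$ lies in exactly one member $F$ of $\mathcal S$. Let $\mathcal C$ be a component of $\mathcal S\setminus\{F\}$. The set of vertices of $F$ covered by $\mathcal C$ contains a ridge and omits $x$. By the third observation, applied to $F$, and then the second, at least $e-1-j$ simple vertices lie in $F$ and in exactly one member of $\mathcal C$. By induction, at least $(e-1-j)(|\mathcal C|-1)$ further simple vertices lie in two or more members of $\mathcal C$. Different components give different vertices, and (ii) follows by summation.

Together, (i) and (ii) show that $\mathcal S$ covers at least $1+(e-1-j)|\mathcal S|$ simple vertices. Apply this to each component of the family of the $h+1$ facets that miss a fixed simple vertex $v$. Counting also $v$ and the nonsimple vertices, we find at least
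\[1+j+1+(e-1-j)(h+1)=e+1+(e-1-j)h\]
vertices.
\end{proof}

Let $u\in N$. The $(d-1)$-polytope $Q/u$ has $\deg u$ vertices and $\rho_Q(u)$ facets. Simple neighbours of $u$ are simple in $Q/u$, so Lemma~\ref{lem:lbt} applies with $j=\nu-1$ and gives
\begin{equation}\label{eq:lbt}
\deg u-d\ \ge\ (d-\nu-1)(\rho_Q(u)-d).
\end{equation}
The same holds with $P$ in place of $Q$.

\subsection{Two arbitrary nonsimple vertices and several others}

\begin{proposition}\label{prop:degree}
Let $a$ and $c$ be distinct nonsimple vertices, and put $M:=N\setminus\{a,c\}$. Suppose that
\begin{equation}\label{eq:budget}
\sum_{u\in M}(\rho_Q(u)-d+7)\le d-4,
\end{equation}
and that the same inequality holds for $P$. Then $P$ and $Q$ have the same facets.
\end{proposition}

The hypothesis is symmetric in $P$ and $Q$, so each of the following three claims also holds with their roles exchanged. In the claims, $E$ is an edge or a $2$-face of $P$, and we put
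\[V_E:=V\quad\text{if }c\in E,\qquad V_E:=V\setminus\{c\}\quad\text{if }c\notin E.\]
In both cases $V_E$ is a cap and $\delta(V_E)=\delta(V)$.

\medskip
{\bf Claim 1.} Let $X$ be a set of at most $2|M|$ simple vertices. There is a cap $U\supseteq E$ of $P$ with $U\cap N=E\cap N$ and $\delta(E)\le\delta(U)$, such that every facet of $Q$ meeting $M\cup X$ meets $U$.

\begin{proof}
We build a set $W$ that is free over $E$, one vertex at a time, using Lemma~\ref{lem:free}(b).

For each $u\in M$, first add a vertex from among $u$ and its neighbours. This vertex $w$ is simple, so $w\ne u$ and the edge $uw$ lies in $d-1$ facets of $Q$. Then, as long as some facet of $Q$ through $u$ misses $E\cup W$, add a vertex of that facet. This takes at most $\rho_Q(u)-d+2$ steps in all.

For each $x\in X$, add two vertices from among $x$ and its neighbours. Every facet of $Q$ through $x$ contains at least one of the two.

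By \eqref{eq:budget}, the total number of steps is at most
\[\sum_{u\in M}(\rho_Q(u)-d+2)+4|M|\ \le\ d-4-|M|\ =\ d-\nu-2.\]
This is at most $r(E)$, because $\aff(N\cup E)$ is spanned by $N$ and at most three further points. So all the steps can be made, and Lemma~\ref{lem:free}(a) provides $U$.
\end{proof}

{\bf Claim 2.} If $a\in E$, then $\delta(E)\le\delta(V)$. Consequently, every tame $2$-face of $P$ through $a$ is a $2$-face of $Q$.

\begin{proof}
Take $U$ from Claim~1 with $X=\emptyset$. Then $U\subseteq V_E$, and all the nonsimple vertices of $V_E\setminus U$ lie in $M$. By Corollary~\ref{cor:mono},
\[\delta(E)\le\delta(U)\le\delta(V_E)=\delta(V).\]
An edge $B$ through $a$ is a face of both polytopes, so exchanging their roles gives $\delta(B)=\delta(V)$. If $C$ is a tame $2$-face of $P$ through $a$, then any base $B$ of $C$ contains $a$. Hence $\delta(C)\le\delta(V)=\delta(B)$, and Lemma~\ref{lem:cycle} applies.
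\end{proof}

We now know enough about the vertex figures at $a$ to pass this vertex in the middle of a sweep.

\medskip
{\bf Claim 3.} If $a\notin E$, then again $\delta(E)\le\delta(V)$.

\begin{proof}
Let $A$ be the set of neighbours of $a$, the common vertex set of $P/a$ and $Q/a$. For $u\in N\setminus\{a\}$ define $A_u\subseteq A$ as follows.
\begin{itemize}
\item If $u\in A$, then $A_u:=\{u\}$.
\item If $u\notin A$ and some $2$-face of $P$ contains $a$ and $u$, then this face is unique by Remark~\ref{rem:facts}(iii), and $A_u$ consists of the two neighbours of $a$ in it.
\item Otherwise $A_u:=\emptyset$.
\end{itemize}
Thus $A_u$ is empty, a vertex, or an edge of $P/a$. Let $X$ be the set of simple vertices of $P$ in $\bigcup_{u\in M}A_u$. Then $|X|\le2|M|$, and every $A_u$ is contained in $A_c\cup M\cup X$.

Every vertex $x\in A\setminus(A_c\cup M\cup X)$ is regular for the pair $P/a$, $Q/a$. Indeed, $x\notin N$, so $x$ is simple in both vertex figures. Let $xy$ be an edge of $P/a$, coming from a $2$-face $C$ of $P$. If $C$ contained a nonsimple vertex $u$ other than $a$ and $y$, we would have $x\in A_u$. Hence $C$ is tame, and by Claim~2 the pair $xy$ is an edge of $Q/a$. As $x$ has $d-1$ neighbours in each vertex figure, these neighbours are the same.

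Take $U$ from Claim~1 for this set $X$; note that $a\notin U$. In a chain of caps from $U$ to $V_E$, let $T$ be the cap to which $a$ is added. Corollary~\ref{cor:mono} gives
\[\delta(E)\le\delta(U)\le\delta(T)\qquad\text{and}\qquad\delta(T\cup\{a\})\le\delta(V_E)=\delta(V).\]
It remains to prove that $\delta(T)\le\delta(T\cup\{a\})$. In other words, $Q$ must have no more facets that contain $a$ and miss $T$ than $P$ has.

By Lemma~\ref{lem:caps}(b), the set $S:=A\cap T$ is a cap of $P/a$. The set $S':=A\setminus(A_c\setminus S)$ is the complement of a face of $P/a$, so it is also a cap, and it contains $S$. Let $F'$ be a facet of $Q$ that contains $a$ and misses $T$. Since $U\subseteq T$, it misses $M\cup X$. The facet $F'\cap A$ of $Q/a$ misses $S$, and it meets $S'$ because it has at least $d-1\ge3$ vertices. Its vertices in $S'$ lie outside $A_c\cup M\cup X$, so they are regular. By Lemma~\ref{lem:count}, the number of such facets $F'$ is at most the number of facets of $P/a$ that miss $S$. By Lemma~\ref{lem:caps}(b), the latter is the number of facets of $P$ that contain $a$ and miss $T$.
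\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
By Claims~2 and~3, applied in both polytopes, $\delta(B)=\delta(V)$ for every edge $B$. So every tame $2$-face $C$ of $P$ with base $B$ satisfies $\delta(C)\le\delta(V)=\delta(B)$. Lemma~\ref{lem:cycle} and Proposition~\ref{prop:tame} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(1)}]
Let $Q$ be any $d$-polytope with the same graph as $P$, and let $M$ be the given set of $\nu-2$ nonsimple vertices. By \eqref{eq:lbt}, the integer $\sum_{u\in M}(\rho_Q(u)-d)$ is less than $d-7\nu+11$. It is therefore at most $d-7\nu+10=d-4-7|M|$, which is \eqref{eq:budget}. The same holds for $P$, and Proposition~\ref{prop:degree} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (b) is the case $\nu=3$ of Theorem~\ref{thm:main}(1), since $d+(d-4)(d-10)=(d-5)(d-8)$.

In (a) we may assume that $\nu\ge3$, by~\cite{DNPUY}. Let $M$ be a set of $\nu-2$ nonsimple vertices whose degrees add up to at most $(d-5)^2/5$. Each of these degrees exceeds $d$, so $d>5$ and $|M|\le(d-5)/5$. Hence $\nu\le d-2$ and $d-\nu-1\ge\frac45(d-5)$. Let $Q$ be any $d$-polytope with the given graph. For $u\in M$, the number $h:=\rho_Q(u)-d$ is at least $1$, so \eqref{eq:lbt} gives
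\[h+7\le4(h+1)\le\frac{4\deg u}{d-\nu-1}\le\frac{5\deg u}{d-5}.\]
Summing over $M$ yields \eqref{eq:budget}, and Proposition~\ref{prop:degree} applies.
\end{proof}

\section{Polytopes with few facets}
\label{sec:facets}

In this section we prove Theorem~\ref{thm:main}(2). Its hypothesis concerns $P$ alone, and nothing is assumed about the number of facets of $Q$.

We first check that $\nu\le d-2$. This is immediate if $P$ has at least $d+3$ facets. Otherwise $P$ is a simplex, or an $s$-fold pyramid over a product of two simplices with $0\le s\le d-2$ \cite[Sec.~6.1]{Gru03}, and only the apices can be nonsimple.

Put $m:=d+1-\nu$, so that the hypothesis reads
\[f_{d-1}(P)\le d+m.\]
Let $Q$ be a $d$-polytope with the same graph. If $Q$ has fewer facets than $P$, then it also satisfies the hypothesis and we exchange the two. So we may assume that $\delta(V)\le0$.

\medskip
{\bf Claim 1.} If $E$ is a nonempty proper face of $P$ with $f_{d-1}(P)-\rho_P(E)<r(E)$, then $\delta(E)\le\delta(V)$.

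\begin{proof}
Start with $W=\emptyset$. As long as $|W|<r(E)$ and some facet of $Q$ misses $E\cup W$, extend the free set $W$ by a vertex of that facet. When the process stops, take $U$ from Lemma~\ref{lem:free}(a). Each step met a new facet of $Q$, and $\delta(E)\le\delta(U)$, so
\[|W|\le\rho_Q(U)-\rho_Q(E)\le\rho_P(U)-\rho_P(E)<r(E).\]
Hence the process stopped because every facet of $Q$ had been met. Therefore $\delta(E)\le\delta(U)=\rho_P(U)-f_{d-1}(Q)\le\delta(V)$.
\end{proof}

{\bf Claim 2.} Every edge $B$ satisfies $\delta(B)\ge\delta(V)$.

\begin{proof}
If both endpoints of $B$ are simple, then $B$ meets $d+1$ facets in each polytope, and $\delta(B)=0\ge\delta(V)$.

Otherwise $E:=B\cap N$ is a vertex or an edge. We have $\delta(E)=\delta(B)$, because a simple endpoint of $B$ lies in exactly one facet missing the other endpoint. Now use Lemma~\ref{lem:free} with the roles of $P$ and $Q$ exchanged. In the space of $Q$ we have $r(E)=d-\dim\aff N\ge m$, while fewer than $m$ facets of $P$ miss $E$. So there is a cap $U$ of $Q$ that meets every facet of $P$ and satisfies $\delta(E)\ge\delta(U)$. Finally, $\delta(U)=f_{d-1}(P)-\rho_Q(U)\ge\delta(V)$.
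\end{proof}

Claim~1 will not cover very short cycles, so we treat them directly. For simple polytopes the next claim is known; see~\cite{PPS12}.

\medskip
{\bf Claim 3.} A $2$-face $C$ of $P$ with four or five vertices, all of them simple, is a $2$-face of $Q$.

\begin{proof}
Let $x_1x_2x_3x_4$ be a path in $C$. For each $i\le3$, exactly one facet of $Q$ contains $x_i$ and omits $x_{i+1}$. So at least $d-3$ of the facets through $x_1$ contain the path, which therefore lies in a $3$-face $T$ of $Q$. If $C$ has a fifth vertex $x_5$, then $x_1$ and $x_4$ are nonadjacent vertices of the $2$-face of $Q$ spanned by $x_5x_1$ and $x_5x_4$, so $x_5\in T$ as well.

Thus $C$ is an induced cycle on the boundary sphere of $T$, and at most five edges of $T$ leave it. If $C$ were not a face of $T$, there would be vertices on both sides of it. By $3$-connectivity at least three edges would lead to each side, which is impossible.
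\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(2)}]
By Proposition~\ref{prop:tame}, it suffices to show that each tame $2$-face $C$ of $P$ is a $2$-face of $Q$. Let $B$ be a base of $C$. Triangles are covered by Lemma~\ref{lem:cycle}. In view of Claim~3 two cases remain, and in both we use the formula $\rho_P(C)=\rho_P(B)+|C|-3$.

\textbf{Case $C\cap N=\emptyset$ and $|C|\ge6$.} Here $\rho_P(B)=d+1$, so $f_{d-1}(P)-\rho_P(C)\le m-4$. The space $\aff(N\cup C)$ is spanned by $N$ and three further points, so $r(C)\ge m-3$.

\textbf{Case $C\cap N\ne\emptyset$ and $|C|\ge4$.} A nonsimple endpoint of $B$ lies in at least $d+1$ facets, and some facet through the other endpoint misses it. So $\rho_P(B)\ge d+2$ and $f_{d-1}(P)-\rho_P(C)\le m-3$. The space $\aff(N\cup C)$ is spanned by $N$ and at most two further points, so $r(C)\ge m-2$.

In both cases Claims~1 and~2 give $\delta(C)\le\delta(V)\le\delta(B)$, and $C$ is a $2$-face of $Q$ by Lemma~\ref{lem:cycle}.

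To see that the bound is best possible, take the $4$-polytopes $Q_4^1$ and $Q_4^2$ of~\cite[Prop.~2.2]{DNPUY}. They have the same graph, with three nonsimple vertices, and they have eight and seven facets, respectively. Their $(d-4)$-fold pyramids have the same graph, with $d-1$ nonsimple vertices, and have $d+4$ and $d+3$ facets. So the second pyramid is not reconstructible from its graph, and it satisfies $f_{d-1}+\nu=2d+2$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Our method may spend one dimension for each additional facet through a nonsimple vertex, and by \eqref{eq:lbt} each such facet accounts for at least $d-\nu-1$ units of excess. This explains the quadratic bound in Theorem~\ref{thm:main}(1). We have not tried to optimise the constant $7$.

A bound of this order cannot be extended to the whole range $\nu\le d-2$ without proving the full conjecture of~\cite{PUY}. Indeed, suppose that a $d_0$-polytope with $n$ vertices and total excess $\xi$ were a counterexample. Its $(d-d_0)$-fold pyramid would be a counterexample in dimension $d$, with total excess $\xi+(d-d_0)(n-d_0-1)$, which is linear in $d$. So the conjecture is equivalent to its restriction to polytopes of total excess at most $g(d)$, for any function $g$ with $g(d)/d\to\infty$.

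\begin{thebibliography}{99}

\bibitem{Bal61}
M.~L. Balinski, \emph{On the graph structure of convex polyhedra in $n$-space}, Pacific J. Math. \textbf{11} (1961), 431--434.

\bibitem{Bar71}
D.~W. Barnette, \emph{The minimum number of vertices of a simple polytope}, Israel J. Math. \textbf{10} (1971), 121--125.

\bibitem{Bay18}
M.~M. Bayer, \emph{Graphs, skeleta and reconstruction of polytopes}, Acta Math. Hungar. \textbf{155} (2018), 61--73; arXiv:1710.00118.

\bibitem{BliMan87}
R.~Blind and P.~Mani-Levitska, \emph{Puzzles and polytope isomorphisms}, Aequationes Math. \textbf{34} (1987), 287--297.

\bibitem{BCGMP}
M.-C. Brandenburg, J.~Curtis, C.~Giardino, C.~Meroni and A.~Padrol, \emph{Reconstruction of slices of cubes}, arXiv:2610.09939, 2026.

\bibitem{DNPUY}
J.~Doolittle, E.~Nevo, G.~Pineda-Villavicencio, J.~Ugon and D.~Yost, \emph{On the reconstruction of polytopes}, Discrete Comput. Geom. \textbf{61} (2019), 285--302; arXiv:1702.08739.

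\bibitem{Gru03}
B.~Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Graduate Texts in Mathematics 221, Springer, New York, 2003.

\bibitem{Jos00}
M.~Joswig, \emph{Reconstructing a non-simple polytope from its graph}, Polytopes---combinatorics and computation, Birkh\"auser, Basel, 2000, pp.~167--176; arXiv:math/9909170.

\bibitem{JKK02}
M.~Joswig, V.~Kaibel and F.~K\"orner, \emph{On the $k$-systems of a simple polytope}, Israel J. Math. \textbf{129} (2002), 109--117.

\bibitem{Kai03}
V.~Kaibel, \emph{Reconstructing a simple polytope from its graph}, Lecture Notes in Comput. Sci. 2570, Springer, Berlin, 2003, pp.~105--118; arXiv:math/0202103.

\bibitem{Kal88}
G.~Kalai, \emph{A simple way to tell a simple polytope from its graph}, J. Combin. Theory Ser. A \textbf{49} (1988), 381--383.

\bibitem{NPUY}
E.~Nevo, G.~Pineda-Villavicencio, J.~Ugon and D.~Yost, \emph{Almost simplicial polytopes I. The lower and upper bound theorems}, arXiv:1510.08258.

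\bibitem{PPS12}
J.~Pfeifle, V.~Pilaud and F.~Santos, \emph{Polytopality and Cartesian products of graphs}, Israel J. Math. \textbf{192} (2012), 121--141.

\bibitem{PUY}
G.~Pineda-Villavicencio, J.~Ugon and D.~Yost, \emph{Polytopes close to being simple}, Discrete Comput. Geom. \textbf{64} (2020), 200--215; arXiv:1704.00854.

\bibitem{Zie95}
G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics 152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
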